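\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{\bf On the probability that a row of a Young diagram has a given length under Plancherel measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the probability that the second row, or any other fixed row, of a Plancherel random Young diagram of size $N$ has length $n$. The result covers every possible value of $n$, and all constants are explicit. If $n=2\sqrt N+xN^{1/6}$, the Tracy-Widom density gives the correct asymptotics exactly when $-o(N^{1/12})\le x\le o(N^{2/15})$. The $m$-th moment of the scaled length is asymptotic to the Tracy-Widom moment for $m=o(N^{1/5})$, and this fails when $m$ is of order $N^{1/5}$.
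\end{abstract}

\section{Introduction}\label{sec:intro}

For a Young diagram $\mu=(\mu_1,\mu_2,\dots)$ with $N$ boxes, write $d_\mu$ for the number of its standard tableaux. Plancherel measure gives $\mu$ the weight $d_\mu^2/N!$, and we denote the random variable $\mu_k$ by $l_N^{(k)}$. By the theorems of Schensted and Greene, $l_N^{(1)}+\dots+l_N^{(k)}$ is distributed as the size of the largest union of $k$ increasing subsequences of a uniform random permutation of $N$ letters.

Throughout the paper $k\ge1$ is fixed and $r:=k-1$. The possible values of $l^{(k)}_N$ are the integers $0\le n\le N/k$, with $n=0$ excluded if $k=1$. Only these $n$ are considered. Put
\[
q_{n,N}:=\Prob(l_N^{(k)}\le n),\qquad \bar q_{n,N}:=\Prob(l_N^{(k)}\ge n),\qquad p_{n,N}:=\Prob(l_N^{(k)}=n),
\]
\[
x:=\frac{n-2\sqrt N}{N^{1/6}},\qquad \chi_N:=\frac{l_N^{(k)}-2\sqrt N}{N^{1/6}} .
\]
Let $\chi$ be the $k$-th largest point of the Airy process, and let $F$ be its distribution function, which is smooth \cite{TW1}.

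We begin with what is known. Baik, Deift and Johansson proved, for $k=1$ in \cite{BDJ1} and for $k=2$ in \cite{BDJ2}, that for fixed $t\in\R$ and fixed $m$
\begin{equation}\label{known}
\Prob(\chi_N\le t)\to F(t),\qquad \Exp(\chi_N^m)\to\Exp(\chi^m).
\end{equation}
The first limit was extended to all rows, jointly, in \cite{Ok,BOO,Jo}. The second was extended in \cite{BDR}, which also contains upper bounds for the tails of each row. For $k=1$ and bounded $x$, Bornemann \cite{Bo2} found corrections in powers of $N^{-1/3}$, under a hypothesis on complex zeros.

These results do not give the asymptotics of $q_{n,N}$ or $\bar q_{n,N}$ when these probabilities are small. For fixed $n$, the asymptotics of $q_{n,N}$ are due to Regev \cite{Re} for $k=1$, and to Berele and Regev \cite{BR} in general. For $k=1$, the leading order of the logarithm of both tails is known for large deviations \cite{Se,DZ} and for moderate deviations \cite{LM,LMR}. Also for $k=1$, Bornemann \cite{Bo1} proved a saddle point formula for fixed $n$ and observed numerically that it is accurate for all $n$, and Xia \cite{Xi} estimated the second differences of $\log p_{n,N}$ over the whole range of $n$.

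Here we obtain the asymptotics for every fixed row and every $n$. Let $G(n+1)=\prod_{j<n}j!$ be the Barnes function, let $0^0:=1$, and set
\[
B(v):=2\log\frac{1+v}2+\frac{1-v}{1+v}.
\]

\begin{thm}\label{thm-1}
Let $N\to\infty$, and let $n$ depend on $N$ in any way.

{\rm(i)} Suppose $x\to-\infty$. Put $M:=N+n^2/4$ and $v:=\sqrt{(4N-n^2)/(4N+n^2)}$. Then
\begin{equation}\label{lower}
\begin{split}
q_{n,N}\sim{}&\frac{G(k)\,G(n+1)\,N!\,4^{N-rn}e^{2M}}{(2\pi)^{(n+r)/2}\sqrt{\pi M}}\Bigl(\frac{n+r}{2M}\Bigr)^{2M+r^2/2}\\
&\times v^{-(6r^2+1)/4}\exp\Bigl(-r(n-r)B(v)-\frac{r^2(1-v)^3}{2(1+v)}\Bigr),
\end{split}
\end{equation}
and $p_{n,N}\sim\bigl(1-e^{-x^2/(4N^{1/6})}\bigr)q_{n,N}$.

{\rm(ii)} If $x$ is bounded, then $p_{n,N}\sim N^{-1/6}F'(x)$.

{\rm(iii)} Suppose $x\to+\infty$. Put $a:=n-k$, $S_*:=2k+\sqrt{a^2-4N+8k^2}$ and $\lambda_*:=(a^2-S_*^2)/4$. Then
\begin{equation}\label{upper}
\bar q_{n,N}\sim\frac{G(k+1)^2}{(2\pi)^k}\,\frac{N!\,\lambda_*^{k(a-S_*)}}{\Gamma(\lambda_*+1)}\,\frac{e^{2kS_*}}{S_*^{3k^2}}\Bigl(\frac2{a+S_*}\Bigr)^{2ka},
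\end{equation}
and $p_{n,N}\sim\bigl(1-e^{-2k\arcosh(n/(2\sqrt N))}\bigr)\bar q_{n,N}$.
\end{thm}

Theorem \ref{thm-1} allows us to say exactly how far the two limits in \eqref{known} extend.

\begin{thm}\label{thm-2}
Let $N\to\infty$ and $y\in[0,\infty]$.

{\rm(i)} If $x\le0$ and $|x|N^{-1/12}\to y$, then $q_{n,N}/F(x)\to\exp(-y^4/24-ry^2/4)$. For $y=\infty$ the limit is $0$.

{\rm(ii)} If $x\ge0$ and $xN^{-2/15}\to y$, then $\bar q_{n,N}/(1-F(x))\to\exp(ky^{5/2}/30)$.

{\rm(iii)} We have $p_{n,N}\sim N^{-1/6}F'(x)$ if and only if $\max(-xN^{-1/12},\,xN^{-2/15})\to0$.
\end{thm}

\begin{thm}\label{thm-3}
If $m\to\infty$ through integers and $mN^{-1/5}\to w\in[0,\infty)$, then
\[
\frac{\Exp(\chi_N^m)}{\Exp(\chi^m)}\to\exp\Bigl(\frac k{30}\Bigl(\frac w{2k}\Bigr)^{5/3}\Bigr).
\]
\end{thm}

Formula \eqref{lower} joins the regime of Berele and Regev to the left tail of $F$. As an illustration, take $k=2$ and $N=10$. For $n=1,2$ the number $N!\,q_{n,N}$ equals $48620$ and $1483371$, while \eqref{lower} gives about $4.82\cdot10^4$ and $1.42\cdot10^6$. The main novelty is the case $k\ge2$. For $k=1$ our estimates overlap with the analysis in \cite{BBD,Xi}.

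The proof has two parts. We first find the Poissonized probabilities with relative error $o(1)$. In the lower tail this requires a Toeplitz determinant and the largest eigenvalues of the discrete Bessel kernel, uniformly in both parameters (Section \ref{sec:det}). We then remove the Poissonization. The monotonicity argument of \cite{BDJ1,BDJ2} is too coarse for this. Instead we deduce from an inequality of Stanley \cite{St} that our probabilities are log-concave in $N$, so that real values of the Poisson parameter suffice (Section \ref{sec:coef}). Parts (i) and (iii) of Theorem \ref{thm-1} are proved in Sections \ref{sec:low} and \ref{sec:up}. Part (ii) and Theorems \ref{thm-2} and \ref{thm-3} are proved in Section \ref{sec:asymp}. The eigenvalues are computed in the Appendix.

All asymptotic relations are asserted along arbitrary sequences of parameters satisfying the stated conditions. They are therefore uniform, and in proving them we may pass to subsequences.

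\section{Toeplitz and Fredholm determinants}\label{sec:det}

Let the size of $\mu$ be Poisson with mean $\lambda$, and write $c:=2\sqrt\lambda$. Let $\phi_n(\lambda)$, $\bar\phi_n(\lambda)$ and $\psi_n(\lambda)$ be the probabilities of $\mu_k\le n$, $\mu_k\ge n$ and $\mu_k=n$. With $X_a:=\#\{i:\mu_i-i\ge a\}$, we have
\[
\phi_n=\Prob(X_{n-r}\le r),\qquad \bar\phi_n=\Prob(X_{n-k}\ge k).
\]
By \cite{BOO,Jo}, the points $\mu_i-i$ form a determinantal process, and for $a\ge0$
\begin{equation}\label{fred}
\Exp(z^{X_a})=\det\bigl(I+(z-1)H_a^2\bigr),\qquad H_a:=\bigl(J_{a+1+i+j}(c)\bigr)_{i,j\ge0}.
\end{equation}
Gessel's identity \cite{Ge} says that $\det(I-H_a^2)=e^{-\lambda}D_a$, where $D_a:=\det(I_{j-i}(c))_{1\le i,j\le a}$ and $D_0:=1$. Here $J_m$ and $I_m$ are the usual Bessel functions. Let $1>\kappa_0\ge\kappa_1\ge\cdots$ be the eigenvalues of $H_a^2$.

In this section $0\le a<c$, and
\[
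u:=\sqrt{1-a/c},\qquad \Omega:=cu^3=(c-a)^{3/2}c^{-1/2},\qquad \Phi(y):=cy-a\artanh y .
\]
To compute $D_a$ we sum from $a=0$, as Baik, Buckingham and DiFranco do in \cite{BBD}. A maximum principle takes the place of their Riemann-Hilbert analysis.

\begin{lem}\label{lem-D}
As $\Omega\to\infty$, we have $D_a\sim G(a+1)(2\pi)^{-a/2}c^{-a^2/2}e^{ac}u^{-1/4}$.
\end{lem}

\begin{proof}
Let $\pi_m$ be the monic orthogonal polynomials for the weight $e^{c\cos\theta}$ on the unit circle, and put $\eta_m:=(-1)^m\pi_m(0)$. Then $\eta_0=1$. Also $\eta_mD_m=\det(I_{1+j-i}(c))_{1\le i,j\le m}$. By the Cauchy-Binet and Jacobi-Trudi formulas, this is the sum of $s_\mu s_{\mu+(1^m)}$ over diagrams with at most $m$ rows, where $s_\mu=(c/2)^{|\mu|}d_\mu/|\mu|!$. Hence $\eta_m>0$. For $m\ge1$,
\begin{equation}\label{dp}
\frac{D_{m+1}D_{m-1}}{D_m^2}=1-\eta_m^2=\frac mcR_m[\eta],\qquad R_m[w]:=\frac{2w_m}{w_{m+1}+w_{m-1}} .
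\end{equation}
The first equality is classical, and the second is the discrete Painlev\'e II equation (\cite{PS}, \cite[Chapter 3]{VA}). If $\eta/w$ has a local maximum at $m$, then $R_m[\eta]\ge R_m[w]$. At a local minimum the inequality is reversed.

Take $l\ge0$ such that $d:=c-l$ has $d^3/c$ larger than a suitable constant. Put $L:=\lfloor d/2\rfloor$ and $W:=\{m\ge0:|m-l|<L\}$.

\emph{A rough bound.} Let $\theta:=\pi/(2L)$ and $w_m:=\cos((m-l)\theta)$, so that $w_{l\pm L}=0$. If $m$ minimizes $\eta/w$ on $W$, then $m=0$ or $R_m[\eta]\le1/\cos\theta$. In both cases
\[
\eta_l^2\ge\eta_m^2\ge1-m/(c\cos\theta).
\]
If $m$ maximizes $\eta w$ on $W$, then $m=0$ or
\[
R_m[\eta]\ge\frac{2w_{m+1}w_{m-1}}{w_m(w_{m+1}+w_{m-1})}=\frac{w_m^2-\sin^2\theta}{w_m^2\cos\theta}\ge1-\frac{\theta^2}{w_m^2}.
\]
In both cases $\eta_l^2\le\eta_m^2w_m^2\le1-m/c+\theta^2$. Since $\theta^2$ is small compared with $d/c$, we obtain $\eta_l^2\asymp d/c$.

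\emph{A precise bound.} Define $z_m>0$ by $1-z_m^2=\frac mc\bigl(1+\frac1{8(c-m)^2}\bigr)$. For $m\ge1$ in $W$, Taylor's formula gives $z_{m\pm1}/z_m=1+O(1/d)$ and $R_m[z]=1+\frac1{8(c-m)^2}+O(c/d^5)$. Thus
\[
1-z_m^2=\frac mcR_m[z]+O(c/d^5).
\]
Put $\epsilon_m:=\log(\eta_m/z_m)$, and suppose that $|\epsilon_m|\le b$ whenever $m\ge 0$ and $|m-l|\le L$, where $0<b=O(1)$. The maximum of $\epsilon_m-3b(m-l)^2/L^2$ over these $m$ is attained in $W$, and there $\epsilon_l\le\epsilon_m$. If the maximum is at $m=0$, then $\epsilon_m=0$. Otherwise, comparison with $w_m=z_me^{3b(m-l)^2/L^2}$ gives $R_m[\eta]\ge R_m[z]-O(b/d^2)$. Then \eqref{dp} yields $\eta_m^2\le z_m^2+O(c/d^5+b/d^2)$. The same argument applies to the minimum of $\epsilon_m+3b(m-l)^2/L^2$, so
\[
|\epsilon_l|=O\bigl(c^2/d^6+bc/d^3\bigr).
\]
The rough bound permits $b=O(1)$. Applying the last estimate twice, we get $\epsilon_l=O(c^2/d^6)$. Hence for $1\le m\le a$,
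\[
\log(1-\eta_m^2)=\log\frac mc+\frac1{8(c-m)^2}+O\Bigl(\frac{c^2}{m(c-m)^5}\Bigr).
\]

Now $\log D_a=a\log I_0(c)+\sum_{m=1}^{a-1}(a-m)\log(1-\eta_m^2)$ by \eqref{dp}. The error terms add up to $O(c^{-2}\log c+\Omega^{-2})$. The Lemma follows from $\prod_{m<a}m^{a-m}=G(a+1)$ and
\[
\log I_0(c)=c-\tfrac12\log(2\pi c)+\frac1{8c}+O(c^{-2}),\qquad \sum_{m=1}^{a-1}\frac{a-m}{(c-m)^2}=-2\log u-\frac ac+O\Bigl(\frac1{c-a}\Bigr).\qedhere
\]
\end{proof}

Next, set
\begin{equation}\label{delta}
\delta_j:=\frac{2\pi\,(a/e)^a}{j!\,(a+j)!}\,(16c^2u^3)^{j+1/2}e^{-2\Phi(u)} .
\end{equation}
Since $\Phi'(y)=c(u^2-y^2)/(1-y^2)$, we have $\Phi(u)\ge2\Omega/3$. Treating $a\ge c/2$ and $a<c/2$ separately, we find for $\Omega\ge1$ that
\begin{equation}\label{sizes}
\frac\Omega2\le\frac{c^2u^3}{a+1}\le\frac{c^2u^3}{a+u}\le4\Omega^2 .
\end{equation}
So for fixed $j$, $\delta_j\to0$ and $\delta_j/\delta_{j+1}=O(1/\Omega)$ as $\Omega\to\infty$.

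\begin{lem}\label{lem-eig}
For fixed $j$, $1-\kappa_j\sim\delta_j$ as $\Omega\to\infty$.
\end{lem}

This is proved in the Appendix. For fixed $a$, and in the Airy limit, the formula goes back to Slepian \cite{Sl} and to Tracy and Widom \cite{TW1,TW2}; see Bothner \cite{Bt} for proofs. We need it uniformly in $a$. The use of such eigenvalues to pass from no points to $r$ points also comes from \cite{TW1,TW2}.

\begin{prop}\label{prop-X}
As $\Omega\to\infty$, we have $e^\lambda\Prob(X_a\le r)\sim D_a/(\delta_0\cdots\delta_{r-1})$.
\end{prop}

\begin{proof}
We may assume $r\ge1$. With $\ell_j:=\kappa_j/(1-\kappa_j)$, formula \eqref{fred} gives
\[
e^\lambda\Prob(X_a\le r)=D_a\sum_{|A|\le r}\prod_{j\in A}\ell_j .
\]
Recall that $G(a+1)\sim e^{\zeta'(-1)}(2\pi)^{a/2}a^{a^2/2-1/12}e^{-3a^2/4}$ as $a\to\infty$. Put
\[
Q(t):=\tfrac14-t+\tfrac34t^2-\tfrac12t^2\log t,
\]
which is $O((1-t)^3)$ on $[0,1]$. By Lemma \ref{lem-D},
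\[
\sum_j\kappa_j\le\lambda-\log D_a=c^2Q(a/c)+\tfrac1{12}\log\bigl((a+1)u^3\bigr)+O(1)\le C\Omega^2 .
\]
Hence, by Lemma \ref{lem-eig},
\[
\Sigma:=1+\sum_{j\ge r}\ell_j\le1+\ell_r+\ell_{r+1}+\frac{C\Omega^2}{1-\kappa_{r+2}}=o(\ell_{r-1}).
\]
The sets $A$ which omit exactly $i\ge1$ elements of $\{0,\dots,r-1\}$ contribute at most $\binom ri\ell_0\cdots\ell_{r-i-1}\Sigma^i$. So the term $\ell_0\cdots\ell_{r-1}$ dominates the sum.
\end{proof}

\section{Coefficients of the generating functions}\label{sec:coef}

In this section $b_m$ stands for any one of $q_{n,m}$, $\bar q_{n,m}$, $p_{n,m}$. Its generating function $Z(\lambda):=\sum_{m\ge0}b_m\lambda^m/m!$ is then $e^\lambda\phi_n$, $e^\lambda\bar\phi_n$ or $e^\lambda\psi_n$.

\begin{lem}\label{lem-lc}
The sequence $(b_m)_{m\ge0}$ is log-concave and has no internal zeros.
\end{lem}

\begin{proof}
Its support is $\{m\ge0\}$ or $\{m\ge kn\}$. Stanley's inequality \cite{St} is the following statement. If $z$ is an element of a finite poset, and $N_i$ counts the linear extensions having $z$ in position $i$, then $N_i^2\ge N_{i-1}N_{i+1}$.

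Take the poset of boxes of a large $L\times L$ square $\square$, and adjoin an element $z$. For $q$, place $z$ below the box $(k,n+1)$. For $\bar q$, place $z$ above the box $(k,n)$, with no condition if $n=0$. For $p$, do both. This creates no new relation between boxes. Deleting $z$ from a linear extension, we see that $N_{m+1}=\sum d_\mu d_{\square/\mu}$, where the sum is over the $\mu\vdash m$ in the event defining $b_m$.

Put $h_i:=\mu_i+L-i$ for $i\le L$, and $\Delta(h):=\prod_{i<j}(h_i-h_j)$. The Frobenius-Young formula, applied to $\mu$ and to its rotated complement, gives
\[
\frac{d_\mu}{m!}=\frac{\Delta(h)}{\prod h_i!},\qquad \frac{d_{\square/\mu}}{(L^2-m)!}=\frac{\Delta(h)}{\prod(2L-1-h_i)!}.
\]
Therefore, as $L\to\infty$,
\[
\frac{d_{\square/\mu}}{d_\square}=\frac{d_\mu}{m!}\,\frac{\prod_{(i,j)\in\mu}(L^2-(j-i)^2)}{L^2(L^2-1)\cdots(L^2-m+1)}\to\frac{d_\mu}{m!}.
\]
(This relation between square tableaux and Plancherel measure is known; cf.\ \cite{PR}.) Thus $N_{m+1}/d_\square\to b_m$, and Stanley's inequality passes to the limit.
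\end{proof}

\begin{lem}\label{lem-dep}
Let $n$, $\lambda$, $\sigma$, $\tau$ depend on $N$, with $\sigma\to\infty$ and $\tau$ bounded. Suppose that for every fixed $s\in\R$,
\begin{equation}\label{mgf}
\log\frac{Z(\lambda e^{s/\sigma})}{Z(\lambda)}=s\Bigl(\frac N\sigma+\tau\Bigr)+\frac{s^2}2+o(1).
\end{equation}
Then $b_N\sim N!\,\lambda^{-N}Z(\lambda)\,e^{-\tau^2/2}/(\sigma\sqrt{2\pi})$.
\end{lem}

\begin{proof}
Let $V$ take the value $m$ with probability $b_m\lambda^m/(m!Z(\lambda))$. By \eqref{mgf}, the moment generating function of $(V-N)/\sigma-\tau$ tends to $e^{s^2/2}$, so this variable is asymptotically standard normal. The law of $V$ is log-concave by Lemma \ref{lem-lc}. For such laws, a central limit theorem with $\sigma\to\infty$ implies the local limit theorem (Bender \cite{Be}). Hence $\Prob(V=N)\sim e^{-\tau^2/2}/(\sigma\sqrt{2\pi})$.
\end{proof}

We also need log-concavity in $n$, but only after Poissonization. Baslingker, Krishnapur and Madiman \cite[Theorem 1]{BKM} proved that $n\mapsto\psi_n(\lambda)$ is log-concave for all $k$ and $\lambda$. Partial sums and tail sums inherit this property. So if $f(n)$ is $\log\phi_n$ or $\log\bar\phi_n$, then for integers $h\ge1$,
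\begin{equation}\label{concave}
\frac{f(n+h)-f(n)}h\le f(n+1)-f(n)\le f(n)-f(n-1)\le\frac{f(n)-f(n-h)}h .
\end{equation}
Below we write $\vartheta:=\lambda\,\partial_\lambda=\frac c2\partial_c$.

\section{Case $x\to-\infty$}\label{sec:low}

In this section $a:=n-r$ and $u:=\sqrt{1-a/c}$. Put
\[
\Psi:=(n+r)c-\tfrac12(n^2+r^2)\log c-raB(u),\qquad \beta:=\frac{(c-n)^2}{2c}.
\]

\begin{prop}\label{prop-low}
If $c\to\infty$ and $(c-n)/c^{1/3}\to\infty$, then
\[
e^\lambda\phi_n\sim\frac{G(k)G(n+1)}{(2\pi)^{(n+r)/2}\,4^{rn}}\,u^{-(6r^2+1)/4}e^{\Psi},\qquad \psi_n\sim(1-e^{-\beta})\phi_n .
\]
\end{prop}

\begin{proof}
For $a\ge0$, the relation $a=c(1-u^2)$ gives $(a/e)^ae^{-2\Phi(u)}=(4c)^ae^{-2c+aB(u)}$. The first formula is then Proposition \ref{prop-X} combined with Lemma \ref{lem-D} and \eqref{delta}. If $a<0$, then $n$ is bounded, $u\to1$ and $B(u)\to0$. What remains of the formula is symmetric in $n$ and $r$. So is $\phi_n$, because transposition maps the event $\mu_{r+1}\le n$ to the event $\mu_{n+1}\le r$. This case therefore follows from the case $a>0$.

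For the second formula, suppose first that $\beta$ is bounded. Then $a\sim c$ and $\beta\sim cu^4/2$. By Proposition \ref{prop-X} and Stirling's formula, $\log\phi_n=\Lambda(a)+\text{const}+o(1)$, where
\[
\Lambda(a):=-c^2Q(a/c)+2r\Phi(u)-\tfrac1{12}\log(au^3)-\tfrac{r^2}2\log(c^2u^3/a).
\]
For fixed $c$,
\[
\Lambda'(a)=-cQ'(a/c)-2r\artanh u+O(1/(c-a)).
\]
The first term is asymptotic to $\beta$, and the other two are $O(\beta/\Omega)$. Take $h:=\lceil1/\beta\rceil$, which is $o(c-n)$. Since $h\beta\ge1$, we get $\log\phi_{n\pm h}-\log\phi_n\sim\pm h\beta$. By \eqref{concave}, $\log(\phi_n/\phi_{n-1})\sim\beta$, as required.

If $\beta\to\infty$, note that $\phi_{n-1}/\phi_n$ is nondecreasing in $n$. Comparing $n$ with $\lfloor c-C\sqrt c\rfloor$ for arbitrarily large $C$, we see that this ratio tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}(i)]
Choose $c:=2M/(n+r)$ and $\sigma^2:=M/2=(n+r)c/4$. Along a subsequence one of two things happens. Either $n\sim2\sqrt N$, and then $c\sim2\sqrt N$ and $c-n\sim|x|N^{1/6}$. Or $n/(2\sqrt N)$ has a limit below $1$, and then $c-n\asymp c\to\infty$. In both cases Proposition \ref{prop-low} applies, and $1-e^{-\beta}\sim1-e^{-x^2/(4N^{1/6})}$.

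Replacing $\lambda$ by $\lambda e^{s/\sigma}$ changes $c$ by $O(\sqrt{c/(n+r)})=o(c-n)$. So it changes $u$ and $1-e^{-\beta}$ by factors $1+o(1)$. From $B'(u)=2u/(1+u)^2$ and $\vartheta u=(1-u^2)/(4u)$ we obtain
\[
\vartheta\Psi=\frac{(n+r)c}2-\frac{n^2+r^2}4-\frac{ra}2\,\frac{1-u}{1+u},\qquad \vartheta^2\Psi=\frac{(n+r)c}4+\frac{ra}{4u}\,\frac{1-u}{1+u}.
\]
Since $cu\to\infty$, we have $\vartheta^2\Psi\sim\sigma^2$ between $\lambda$ and $\lambda e^{s/\sigma}$. Thus \eqref{mgf} holds for both $q$ and $p$, with $\tau=(\vartheta\Psi-N)/\sigma$.

At the chosen value of $c$ we have $u^2=v^2+r^2/(2M)$ and $1-v^2=n^2/(2M)$. As $Nv^2\to\infty$ and $dB/d(u^2)$ is bounded, it follows that $u\sim v$ and $a(B(u)-B(v))\to0$. Moreover
\[
\tau^2=\frac{r^2n^2}{2M}\Bigl(\frac{1-v}{1+v}\Bigr)^2+o(1)=\frac{r^2(1-v)^3}{1+v}+o(1).
\]
Lemma \ref{lem-dep}, with $\lambda^{-N}=4^Nc^{-2N}$, now gives both assertions.
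\end{proof}

\section{Case $x\to+\infty$}\label{sec:up}

In this section $a:=n-k>c>0$. Define $\alpha>0$ and $S$ by $a=c\cosh\alpha$ and $S=c\sinh\alpha=\sqrt{a^2-c^2}$. Put
\[
U(\lambda):=\frac{G(k+1)^2}{(2\pi)^k}\Bigl(\frac\lambda{S^3}\Bigr)^{k^2}e^{2k(S-a\alpha)}
=\frac{G(k+1)^2}{(2\pi)^k}\,\frac{\lambda^{kn}e^{2kS}}{S^{3k^2}}\Bigl(\frac2{a+S}\Bigr)^{2ka}.
\]

\begin{prop}\label{prop-up}
If $(a-c)/a^{1/3}\to\infty$, then $\bar\phi_n\sim U(\lambda)$ and $\psi_n\sim(1-e^{-2k\alpha})\bar\phi_n$.
\end{prop}

\begin{proof}
The hypothesis means that $S^3/a^2\to\infty$. By \eqref{fred}, $E_k:=\Exp\binom{X_a}k$ is the $k$-th elementary symmetric function of the $\kappa_j$. Equivalently, it is the sum of the squares of the $k\times k$ minors of $H_a$. With $W(z):=e^{c(z-1/z)/2}z^{-a}$, we have
\begin{equation}\label{Hint}
(H_a)_{ij}=\oint W(z)z^{-i-1}z^{-j-1}\frac{dz}{2\pi i}.
\end{equation}
Apply Andr\'eief's identity to each minor. Sum over rows and over columns by the Cauchy-Binet formula, and evaluate the two resulting Cauchy determinants $\det(1/(z_iw_j-1))$. This gives
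\[
E_k=\frac1{k!^2}\oint\!\cdots\!\oint\frac{\Delta(z)^2\Delta(w)^2}{\prod_{i,j}(z_iw_j-1)^2}\prod_{j=1}^kW(z_j)W(w_j)\frac{dz_j\,dw_j}{(2\pi i)^2},
\]
where all contours are the circle of radius $e^\alpha>1$. On this circle,
\[
W(e^{\alpha+i\theta})=e^{S-a\alpha}\exp\bigl(-S(1-\cos\theta)+ia(\sin\theta-\theta)\bigr).
\]
Rescale all angles by $S^{-1/2}$. The phase $a(\sin\theta-\theta)$ then tends to $0$. Each ratio $(z_iw_j-1)/(e^{2\alpha}-1)$ has modulus at least $1$, and it tends to $1$ because $1-e^{-2\alpha}\ge S/a$. We use dominated convergence and the Gaussian integral $\int_{\R^k}\Delta(t)^2e^{-|t|^2/2}dt=(2\pi)^{k/2}k!\,G(k+1)$ to find
\[
E_k\sim\frac{G(k+1)^2}{(2\pi)^k}\,\frac{e^{2k(S-a\alpha)}}{(4S\sinh^2\alpha)^{k^2}}=U(\lambda).
\]
The same computation shows that $E_1\to0$, since $S\le a\alpha$ and $\lambda\le a^2$. Now
\[
E_k\ge\Prob(X_a\ge k)\ge E_k-(k+1)E_{k+1}\ge E_k(1-E_1),
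\]
which proves the first formula.

For fixed $c$ we have $\partial_a\log U=-2k\alpha-3k^2a/S^2\sim-2k\alpha$, because $\alpha\ge S/a$. Let $h:=\lceil1/\alpha\rceil$. Then $h=o(a-c)$, and changing $a$ by at most $h$ changes $\alpha$ by $O(h/S)=o(\alpha)$. So \eqref{concave} gives $\log(\bar\phi_{n+1}/\bar\phi_n)\sim-2k\alpha$, which proves the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}(iii)]
The definitions give
\[
\lambda_*+kS_*+k^2=N,\qquad N-kn=\lambda_*-k(a-S_*)=\lambda_*\Bigl(1-\frac{4k}{a+S_*}\Bigr).
\]
In particular $0\le\lambda_*\le N$.

Suppose that $\lambda_*\to\infty$, and take $\lambda=\lambda_*$ and $\sigma=\sqrt{\lambda_*}$. Then $S=S_*$ and Proposition \ref{prop-up} applies. Replacing $\lambda$ by $\lambda e^{s/\sigma}$ changes $c$ by $O(1)$. So it changes $S$ by a factor $1+o(1)$, and likewise $1-e^{-2k\alpha}$, since $\tanh\alpha=S/a$. The function $\bar\Psi:=\lambda+k^2\log\lambda+2k(S-a\alpha)$ satisfies
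\begin{equation}\label{Psibar}
\vartheta\bar\Psi=\lambda+kS+k^2,\qquad \vartheta^2\bar\Psi=\lambda(1-2k/S).
\end{equation}
Hence \eqref{mgf} holds for $\bar q$ and for $p$, with $\tau=0$. By Lemma \ref{lem-dep} and Stirling's formula,
\begin{equation}\label{upper2}
\bar q_{n,N}\sim\frac{N!\,\lambda_*^{\lambda_*-N}}{\Gamma(\lambda_*+1)}\,U(\lambda_*),\qquad p_{n,N}\sim(1-e^{-2k\alpha})\bar q_{n,N}.
\end{equation}
The first relation is \eqref{upper}. In the second we may replace $\alpha$ by $\arcosh(n/(2\sqrt N))$, because $S_*/a\sim\sqrt{n^2-4N}/n$.

Suppose now that $\lambda_*$ is bounded. We may assume that $m:=N-kn$ is constant, so that $\lambda_*\to m$. Put $C_n:=G(k+1)^2(2\pi)^{-k}e^{2ka}a^{-2ka-3k^2}$. For every fixed $\lambda>0$, Proposition \ref{prop-up} gives $\lambda^{-kn}Z(\lambda)/C_n\to e^\lambda$, both for $\bar q$ and for $p$. The left side is a power series with nonnegative coefficients, so its coefficients converge too. Hence $\bar q_{n,N}\sim p_{n,N}\sim N!\,C_n/m!$, which agrees with \eqref{upper}.
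\end{proof}

\section{Asymptotics}\label{sec:asymp}

We now compare \eqref{lower} and \eqref{upper} with the tails of $F$. Put $\varepsilon:=|x|/(2N^{1/3})$, so that $n=2\sqrt N(1\pm\varepsilon)$. With $\omega:=|x|^{3/2}/\sqrt2$, define
\begin{align*}
T_-(x)&:=G(k)(2\pi)^{-r/2}e^{\zeta'(-1)}\omega^{-1/12}(16\omega)^{-r^2/2}e^{-|x|^3/12+4r\omega/3},\\
T_+(x)&:=G(k+1)^2(2\pi)^{-k}(8x^{3/2})^{-k^2}e^{-4kx^{3/2}/3}.
\end{align*}

Let $x\to-\infty$, with $\gamma:=1-\varepsilon$ bounded away from $0$. Inserting the asymptotics of $N!$ and $G(n+1)$ into \eqref{lower}, we get
\[
q_{n,N}=\frac{G(k)e^{\zeta'(-1)}}{(2\pi)^{r/2}}(nv^3)^{-1/12}(16nv^3)^{-r^2/2}\exp\bigl(-N\mathcal I+rn\,\mathcal J+O(v)+o(1)\bigr),
\]
where
\begin{align*}
\mathcal I&:=\gamma^2-1-2\gamma^2\log\gamma-2(1+\gamma^2)\log\frac{2\gamma}{1+\gamma^2},\\
\mathcal J&:=\frac1{1-v^2}-\log4-B(v)=\tfrac43v^3-\tfrac12v^4+O(v^5).
\end{align*}
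The function $\mathcal I$ is the rate function of \cite{DZ}. Since $v^2=\varepsilon(1+O(\varepsilon))$, we obtain
\begin{equation}\label{expl}
\log\frac{q_{n,N}}{T_-(x)}=-N\bigl(\mathcal I-\tfrac23\varepsilon^3\bigr)-r\sqrt N\bigl(\varepsilon^2+O(\varepsilon^{5/2})\bigr)+O(\sqrt\varepsilon)+o(1).
\end{equation}
With $t:=(1-\gamma^2)/(2\gamma^2)$, we have $d\mathcal I/d\varepsilon=4\gamma(t-\log(1+t))$. This equals $2\varepsilon^2+\frac83\varepsilon^3+O(\varepsilon^4)$. It is also at least $2\gamma t^2/(1+t)\ge4\varepsilon^2/(1+\gamma^2)\ge2\varepsilon^2+\varepsilon^3$. Therefore
\begin{equation}\label{rate}
\mathcal I-\tfrac23\varepsilon^3=\tfrac23\varepsilon^4+O(\varepsilon^5),\qquad \mathcal I-\tfrac23\varepsilon^3\ge\tfrac14\varepsilon^4 .
\end{equation}

Next let $x\to+\infty$, with $\varepsilon$ bounded. By \eqref{Psibar}, $\bar\Psi-N\log\lambda$ is stationary at $\lambda_*$, and it changes by $O(S_*^2/N)=O(\varepsilon)$ when $\lambda_*$ is replaced by $N$. So \eqref{upper2} gives $\bar q_{n,N}=U(N)e^{O(\varepsilon)+o(1)}$. Since $a\alpha-S=\int_c^a\arcosh(t/c)\,dt$, this becomes
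\begin{equation}\label{expu}
\log\frac{\bar q_{n,N}}{T_+(x)}=4k\sqrt N\int_0^\varepsilon\bigl(\sqrt{2t}-\arcosh(1+t)\bigr)dt+O(\sqrt\varepsilon)+o(1).
\end{equation}
The integrand is positive, and it is asymptotic to $\sqrt2\,t^{3/2}/12$ as $t\to0$.

Given any sequence $x_j\to\pm\infty$, take $n_j=\lfloor2\sqrt{N_j}+x_jN_j^{1/6}\rfloor$. If $N_j$ grows fast enough, the right side of \eqref{expl} or \eqref{expu} tends to $0$, and the error in the first limit of \eqref{known} is $o(T_\pm(x_j))$. In this way we recover the tails of $F$ (cf.\ \cite{TW1,BBD}):
\begin{equation}\label{tails}
F(x)\sim T_-(x)\quad(x\to-\infty),\qquad 1-F(x)\sim T_+(x)\quad(x\to+\infty).
\end{equation}
In particular $0<F<1$ on $\R$.

\begin{proof}[Proof of Theorem \ref{thm-1}(ii)]
Put $t:=(n-2\sqrt\lambda)/\lambda^{1/6}$. By \cite{BOO,Jo}, $\phi_n(\lambda)-F(t)\to0$ uniformly in $n$ as $\lambda\to\infty$. Hence $\log F$ and $\log(1-F)$ are concave. As $\log F$ is negative and tends to $0$ at $+\infty$, we have $F'>0$ everywhere. Use \eqref{concave} with $h=\lfloor\delta\lambda^{1/6}\rfloor$, and let $\delta\to0$ after $\lambda\to\infty$. This gives $\psi_n(\lambda)\sim\lambda^{-1/6}F'(t)$ for bounded $t$. For $\lambda=Ne^{s/\sqrt N}$ we have $t=x+o(1)$. So Lemma \ref{lem-dep} applies with $\lambda=\sigma^2=N$ and $\tau=0$, and gives the claim.
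\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
By \eqref{known} and Theorem \ref{thm-1}(ii), we may assume that $|x|\to\infty$.

(i) We have $\sqrt N\varepsilon^2\to y^2/4$. If $\gamma$ is bounded away from $0$, the claim follows from \eqref{expl}, \eqref{rate} and \eqref{tails}. If $\gamma\to0$, compare with a fixed value of $\gamma$ at which $\mathcal I\ge1$. By monotonicity $q_{n,N}\le e^{-N+o(N)}$, whereas $F(x)=e^{-2N/3+o(N)}$.

(ii) For bounded $\varepsilon$, use \eqref{expu} and \eqref{tails}. If $\varepsilon\to\infty$, it is enough to show that $\bar q_{n,N}\ge e^{-o(x^{3/2})}$. When $n\le N/(2k)$, we have $\lambda_*\ge N/2$, and the factor multiplying $U$ in \eqref{upper2} is at least $1$. Hence $\bar q_{n,N}\ge e^{-O(n\log\varepsilon)}$, while $x^{3/2}\asymp n\sqrt\varepsilon$. When $n>N/(2k)$, use $\bar q_{n,N}\ge1/N!$ and $x^{3/2}\asymp N^{5/4}$.

(iii) We use \eqref{tails} and the concavity of $\log F$ and $\log(1-F)$, with steps $x^{-2}$ and $x^{-1/2}$ respectively. This gives $F'\sim x^2F/4$ at $-\infty$, and $F'\sim2k\sqrt x\,(1-F)$ at $+\infty$. By Theorem \ref{thm-1}, the ratio $N^{1/6}p_{n,N}/F'(x)$ is therefore asymptotic to
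\[
\frac{q_{n,N}}{F(x)}\cdot\frac{1-e^{-\sqrt N\varepsilon^2}}{\sqrt N\varepsilon^2}\qquad\text{or}\qquad\frac{\bar q_{n,N}}{1-F(x)}\cdot\frac{1-e^{-2k\arcosh(1+\varepsilon)}}{2k\sqrt{2\varepsilon}},
\]
according to the sign of $x$. By (i), the first product tends to $1$ exactly when $y=0$. By (ii), the same is true of the second product if $\varepsilon\to0$. If $\varepsilon$ is bounded away from $0$, the proof of (ii) shows that its first factor exceeds $e^{\delta\sqrt N}$ for some $\delta>0$. Its second factor exceeds $1/N$, so the product diverges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
Write each moment as an integral of $mt^{m-1}$ against the two tails. By Theorem \ref{thm-2}(i), $\Prob(\chi_N\le-t)\le CF(-t)$ for $t\ge0$. So the left tails contribute at most $C^mm^{m/3}$ in absolute value. Put $t_*:=(m/(2k))^{2/3}$. By \eqref{tails} and Laplace's method,
\[
I_m:=\int_0^\infty mt^{m-1}(1-F(t))\,dt=t_*^me^{-2m/3+o(m)},
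\]
and all but $o(I_m)$ of this integral comes from $t=t_*(1+o(1))$. In particular the left tails are negligible.

Fix a large constant $K$. By Theorem \ref{thm-2}(ii), uniformly for $0\le t\le Kt_*$,
\[
\frac{\Prob(\chi_N\ge t)}{1-F(t)}=\exp\Bigl(\frac{kt^{5/2}}{30N^{1/3}}\Bigr)+o(1).
\]
Here rounding $t$ to a value of $\chi_N$ changes $1-F(t)$ only by a factor $1+o(1)$. The right side is bounded, and for $t\sim t_*$ it tends to the asserted limit.

For $Kt_*\le t\le N^{1/3}$, \eqref{expu} gives $\Prob(\chi_N\ge t)\le e^{-\delta t^{3/2}}$, with $\delta>0$ independent of $K$. This range contributes $o(I_m)$ if $K$ is large. Finally $\chi_N\le N$, so the range $t\ge N^{1/3}$ contributes at most $N^me^{-\delta\sqrt N}\to0$.
\end{proof}

We close with the limits of the method. Section \ref{sec:coef} does not use the assumption that $k$ is fixed, but Lemma \ref{lem-eig} and Proposition \ref{prop-up} do. We have not treated rows whose index grows with $N$. Nor do we obtain a rate for the factors $1+o(1)$.

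\section*{Appendix}

We prove Lemma \ref{lem-eig}. The commuting differential operator is Slepian's \cite{Sl}, and the formula for the derivative of an eigenvalue is modeled on Fuchs \cite{Fu}. For the relation between the discrete and continuous Bessel kernels, see also \cite{BF}. Constants may depend on $j$.

\medskip\noindent{\bf 1. A continuous operator.}
Let $T$ be the operator on $L^2(0,1)$ with kernel
\[
T(s,s'):=\frac c2J_a(c\sqrt{ss'})=\frac c2\Bigl(\frac{s'}s\Bigr)^{a/2}\oint e^{c(sz-s'/z)/2}\frac{dz}{2\pi iz^{a+1}} .
\]
Let $m\ge2$, take the contours $|z_l|=2$, and put $z_{m+1}:=z_1$. Integrating over the variables $s$ gives
\[
\tr T^m=\oint\!\cdots\!\oint\prod_{l=1}^m\frac{e^{c(z_{l+1}-1/z_l)/2}-1}{z_lz_{l+1}-1}\,\frac{dz_l}{2\pi iz_l^a}.
\]
Expand the numerators. A term in which the $l$-th factor contributes $-1$ is analytic in $|z_{l+1}|\ge2$ and is $O(z_{l+1}^{-2})$, so its integral vanishes. By \eqref{Hint}, the remaining term is $\tr H_a^m$. Hence $T^2$ and $H_a^2$ have the same nonzero eigenvalues, with multiplicities.

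Consider the Friedrichs extension of
\[
\mathcal Lg:=-\bigl(s(1-s)g'\bigr)'+\frac{(cs-a)^2}{4s}\,g .
\]
It differs from a Jacobi differential operator by a bounded potential. So it has simple discrete spectrum. Its normalized real eigenfunctions $g_0,g_1,\dots$, listed by increasing eigenvalue, depend analytically on $c$. Each $s^{-a/2}g_j$ is analytic on $[0,1]$, and $g_j(1)\ne0$. Bessel's equation gives $\mathcal L_sT(s,s')=\mathcal L_{s'}T(s,s')$, so $Tg_j=\tau_jg_j$. Here $\tau_j\neq0$, since $Tg=0$ forces all moments of $s^{a/2}g$ to vanish.

Let $\mathcal D:=s\partial_s+\frac12$. Then $\mathcal D_sT=\mathcal D_{s'}T=\frac c2\partial_cT$. This and integration by parts give
\[
\tau_i\langle\mathcal Dg_i,g_j\rangle=\tau_j\langle g_i,\mathcal Dg_j\rangle,\qquad \langle\mathcal Dg_i,g_j\rangle+\langle g_i,\mathcal Dg_j\rangle=g_i(1)g_j(1)\ne0 .
\]
It follows that $\tau_i\ne-\tau_j$, and that $c\,\partial_c\tau_j=\tau_jg_j(1)^2$. If $\tau_i=\tau_j$ with $i\ne j$, some nonzero combination $g$ of $g_i$ and $g_j$ has $g(1)=0$. Then $T\mathcal Dg=-\tau_j\mathcal Dg$ and $\mathcal Dg\ne0$, which we have just excluded. So the $\tau_j^2$ are distinct, and by continuity their order does not depend on $c$.

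After a dilation, $T$ is the compression to $(0,c/2)$ of the unitary Hankel transform with kernel $J_a(2\sqrt{ss'})$. Hence each $\tau_j^2$ tends to $1$ as $c\to\infty$ with $a$ fixed, and
\[
-\log\tau_j^2=\int_c^\infty2g_j(1)^2\,\frac{dc}c .
\]
We shall show that
\begin{equation}\label{goal}
g_j(1)^2\sim cu\,\delta_j\qquad\text{as }\Omega\to\infty.
\end{equation}
Now $\partial_c\log\delta_j=-2u(1+O(1/\Omega))$, and $\Omega$ increases with $c$. So \eqref{goal} implies $1-\tau_j^2\sim\delta_j$. As $\delta_j=o(\delta_{j+1})$, the order must be $\tau_0^2>\tau_1^2>\cdots$. Thus $\kappa_j=\tau_j^2$, and Lemma \ref{lem-eig} follows from \eqref{goal}.

\medskip\noindent{\bf 2. The potential well.}
Put $\nu:=a/u$, $\sigma:=\sqrt{\nu+1}$ and $h:=\sigma/(cu)$. By \eqref{sizes}, $\Omega/2\le h^{-2}\le4\Omega^2$. Define $\xi$ and $b=b(\xi)$ by $cs/u=\nu+\sigma\xi=\sigma^2b$. Then
\begin{equation}\label{xi}
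s=\Omega h^2b,\qquad 1-s=u^2(1-h\xi),\qquad \frac{\mathcal L}{cu}=-\partial_\xi\, b(1-h\xi)\,\partial_\xi+\frac{\xi^2}{4b}.
\end{equation}
Note that $b\le1+|\xi|$, and that $b\ge\min(1,\xi)$ for $\xi\ge0$.

Setting $h=0$ in the last operator gives the Laguerre operator on $\{b>0\}$. Its eigenvalues are $j+\frac12$, and its orthonormal eigenfunctions are $\varphi_j=P_j\varphi_0$. Here $\varphi_0^2$ is a rescaled Gamma density. By the three-term recurrence, the polynomial $P_j$ has coefficients $O(1)$ and leading coefficient $\asymp1$, uniformly in $\nu$. The standard normalization of the Laguerre functions gives, for large $L$,
\begin{equation}\label{lag}
\varphi_j(L)^2=\frac{\sigma^{2j+1}(\nu/e)^\nu}{j!\,\Gamma(\nu+j+1)}\,L^{2j}\exp\Bigl(-\int_0^L\frac{\xi\,d\xi}b\Bigr)\bigl(1+O(1/L)\bigr).
\end{equation}
For fixed $L$ this is bounded away from $0$. Also, $\varphi_j^2$, $b(\varphi_j')^2$ and $\xi^2\varphi_j^2/b$ have moments of every order bounded uniformly in $\nu$.

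Let $\mathcal Q$ and $\mathcal Q_0$ be the quadratic forms of the two operators in $L^2(d\xi)$. Their domains consist of all functions for which they are finite. Let $\theta$ be a cutoff equal to $1$ for $\xi\le h^{-1/2}$ and to $0$ for $\xi\ge2h^{-1/2}$, with $\theta'=O(\sqrt h)$. Write the $j$-th eigenvalue of $\mathcal L$ as $cu(j+\frac12+\epsilon)$.

The test functions $\theta\varphi_0,\dots,\theta\varphi_j$ give $\epsilon\le Ch$. Conversely, let $g$ be a unit vector in the span of $g_0,\dots,g_j$. The potential is at least $\xi/8$ for $\xi\ge1$, so the integral of $g^2$ over $\xi\ge h^{-1/2}$ is $O(\sqrt h)$. Also $1-h\xi\ge1-2\sqrt h$ on the support of $\theta$. Hence
\[
\|\theta g-g\|^2=O(\sqrt h),\qquad\|\theta g\|^2=1-O(\sqrt h),\qquad \mathcal Q_0[\theta g]\le\mathcal Q[g]+O(\sqrt h).
\]
The min-max principle now gives $\epsilon=O(\sqrt h)$.

The function $\tilde g_j:=u\sqrt h\,g_j$ has norm $1$ in $L^2(d\xi)$. We claim that, with suitable signs, $\|\theta\tilde g_j-\varphi_j\|\to0$. Indeed, by induction $\theta\tilde g_j$ is asymptotically orthogonal to $\varphi_0,\dots,\varphi_{j-1}$. Its energy is at most $j+\frac12+o(1)$, and the next eigenvalue of $\mathcal Q_0$ is $j+\frac32$.

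Fix a large $L$. On $[L-1,L+1]$, the functions $\tilde g_j$ and $\varphi_j$ solve nonsingular linear equations whose coefficients are bounded and differ by $o(1)$. So their difference tends to $0$ uniformly there, and
\begin{equation}\label{well}
g_j^2\big|_{\xi=L}\sim\varphi_j(L)^2/(u^2h).
\end{equation}

\medskip\noindent{\bf 3. The barrier.}
Regard $g_j$ as a function $g$ of $y:=\sqrt{1-s}$, and let primes now denote derivatives in $y$. With $P:=y(1-y^2)$, we have $4y\mathcal Lg=-(Pg')'+P(\Phi')^2g$. For $0<y<u$ put
\[
A:=\frac{(u-y)^j}{\sqrt y\,(u+y)^{j+1}},\qquad f:=Ae^{\Phi},\qquad W:=P\Phi'f^2=c\,e^{2\Phi}\Bigl(\frac{u-y}{u+y}\Bigr)^{2j+1}.
\]
Since $(P\Phi'A^2)'=-(4j+2)cuyA^2$, the ratio $\rho:=g/f$ satisfies
\begin{equation}\label{ode}
(Pf^2\rho')'=-yRf^2\rho,\qquad R:=4cu\epsilon+\frac{(PA')'}{yA}.
\end{equation}
Using $|P'|\le1-y^2+2y^2$ and $1-y^2\ge u(u-y)$, we get
\[
|R|\le C\Bigl(cu|\epsilon|+\frac1{y^2}+\frac{1-y^2}{(u-y)^2}\Bigr).
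\]

Let $y_1:=L/(cu^2)$, and let $y_2:=u\sqrt{1-hL}$ be the point where $\xi=L$. On $[y_1,y_2]$, \eqref{xi} gives $W'/W=\Phi'\cdot(2-(4j+2)b/\xi^2)\ge\Phi'$. Therefore
\[
\int_y^{y_2}\frac1{Pf^2}=\int_y^{y_2}\frac{\Phi'}W\le\frac1{W(y)}.
\]
Integrating \eqref{ode} twice, we obtain
\begin{equation}\label{volt}
\sup_{[y_1,y_2]}|\rho-\rho(y_1)|\le\frac{|\rho'(y_1)|}{\Phi'(y_1)}+\sup_{[y_1,y_2]}|\rho|\int_{y_1}^{y_2}\frac{|R|\,dy}{c(u^2-y^2)} .
\end{equation}
The part $y\le u/2$ of the integral is $O(|\epsilon|+1/L)$. By \eqref{xi}, the rest is at most
\[
C\int_L^{1/h}\Bigl(|\epsilon|+\frac1\Omega+\frac b{\xi^2}\Bigr)\frac{d\xi}\xi=O(1/L)+o(1).
\]

Near $y=0$ use the variable $t:=cu^2y$. The equation for $g$ becomes
\[
\frac1t\,\partial_t\bigl(t(1-y^2)\partial_tg\bigr)=\Bigl(\frac{(1-y^2/u^2)^2}{1-y^2}+O(1/\Omega)\Bigr)g,\qquad \frac yu=\frac t\Omega .
\]
The solution $g$ is regular at $t=0$, where it equals $g_j(1)$. The corresponding Volterra equation shows that $g/g_j(1)\to I_0(t)$ in $C^1[0,L]$. Also $f(y_1)\sim e^L\sqrt{c/L}$, $\Phi'(y_1)\sim cu^2$, and $f'/(cu^2f)\to1-1/(2L)$ at $y_1$. From the expansions of $I_0$ and $I_0'$ at infinity we get
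\[
\rho(y_1)=\frac{g_j(1)}{\sqrt{2\pi c}}\bigl(1+O(1/L)+o(1)\bigr),\qquad \frac{\rho'(y_1)}{\Phi'(y_1)\rho(y_1)}=O(1/L)+o(1).
\]
By \eqref{volt}, it follows that $g_j(1)^2=2\pi c\,\rho(y_2)^2\,(1+O(1/L)+o(1))$.

Finally, \eqref{xi} gives $u-y_2\sim uhL/2$ and $2\Phi(u)-2\Phi(y_2)=\int_0^L\xi\,d\xi/b+o(1)$. Hence
\[
f(y_2)^2\sim\frac{(hL/4)^{2j}}{4u^3}\,e^{2\Phi(u)}\exp\Bigl(-\int_0^L\frac{\xi\,d\xi}b\Bigr).
\]
We combine this with \eqref{lag} and \eqref{well}, and let $L\to\infty$ after $\Omega\to\infty$. The result is
\[
g_j(1)^2\sim2\pi cu\,(4cu)^{2j+1}\frac{(\nu/e)^\nu}{j!\,\Gamma(\nu+j+1)}\,e^{-2\Phi(u)} .
\]
Now $(\nu/e)^\nu/\Gamma(\nu+j+1)\sim u^{j+1/2}(a/e)^a/(a+j)!$. This holds by Stirling's formula if $a\to\infty$, and because $u\to1$ if $a$ is bounded. Thus \eqref{goal} is proved. \qed

\end{document}
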